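\documentclass[11pt,reqno,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{mathtools,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Heis}{\mathrm{Heis}}
\newcommand{\LC}{\mathrm{LC}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hook}{\mathbin{\lrcorner}}

\begin{document}

\title{\bfseries Dilations and the c-map on groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Macia and Swann that the
  c-map takes a homogeneous projective special Kähler group to a Lie
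  group with left-invariant quaternionic Kähler structure.
  The twist bundle is the product of the special cone and a Heisenberg
  group, and dilations of this product only rescale the connection
  form.
  This exhibits a simply transitive group of isometries without
  computing the twisted metric.
  In the same model, the quaternionic Kähler condition follows by
  differentiating three one-forms.
\end{abstract}

\section{Introduction}

Dimensional reduction in supergravity turns a projective special Kähler
manifold~\( S \) of real dimension \( 2n \) into a quaternionic Kähler
manifold of dimension \( 4n+4 \).
This is the c-map of Cecotti, Ferrara and Girardello~\cite{CFG} and
Ferrara and Sabharwal~\cite{FS}.
Hitchin~\cite{Hitchin} explained it in differential-geometric terms, and
Macia and Swann~\cite{MS-twist} described it globally as a twist of the
cotangent bundle of the special Kähler cone~\( C \) over~\( S \).

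Homogeneous examples have been prominent from the outset, notably in the
classification work of de Wit and Van Proeyen~\cite{dWVP}.
In~\cite{MS-groups}, Macia and Swann defined homogeneous projective
special Kähler structures on Lie groups, and their main result,
Theorem~8.1, says that the twist of such a structure is a homogeneous
quaternionic Kähler manifold.
They determine the matrix of the special connection, rotate a coframe to
make it invariant, and find that its twisted differentials have constant
coefficients.
The quaternionic Kähler property is supplied by the general twist
theorem of~\cite{MS-twist}.

There are other routes to homogeneity.
De Wit, Vanderseypen and Van Proeyen~\cite{dWVVP} showed that duality
symmetries extend to isometries of the Ferrara--Sabharwal metric.
A mathematical version for special Kähler domains is given by Cortés,
Dyckmanns, Jüngling and Lindemann~\cite[Appendix]{CDJL}.
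It rests on the transformation law of that metric under a change of
prepotential~\cite{CHM}, and to apply it to the twist one also needs the
identification of metrics in~\cite{ACDM}.
Automorphisms have been lifted through the twist by Cortés, Saha and
Thung~\cite{CST} and by Mantegazza and Saha~\cite{MaSa}.
Closest to our argument is the work of Cortés, Gil-García and
Thung~\cite{CGT}, where automorphisms and a Heisenberg group act on the
twist bundle itself.
These lifts preserve the twist data and hence the radial function of the
cone, so they do not act transitively.
The missing isometry is a dilation, which is usually read off from the
coordinate expression for the metric.

Our starting point is that the twist uses its connection form only
through the horizontal distribution, so a symmetry may be allowed to
rescale that form.
The dilation is then as easy to lift as the other symmetries.
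After a short lemma on the cone in \S\ref{sec:cone}, we obtain the whole
transitive group at once in \S\ref{sec:twist}.
The group is the one known from~\cite{dWVVP,CDJL}, but we need no
prepotential, no connection matrices and no formula for the twisted
metric, and there is no Lie algebra to integrate.
For a reader who grants that the c-map is quaternionic Kähler, this
proves homogeneity.
In \S\ref{sec:qK} we prove that property as well, by a short calculation
that replaces the general twist theorem.
The only result we quote is the standard characterisation of
quaternionic Kähler metrics by exterior derivatives~\cite{Swann}.

\section{The special Kähler cone}
\label{sec:cone}

The setting is that of~\cite[\S\S6,\,8]{MS-groups}.
Let \( S \) be a simply-connected Lie group of dimension \( 2n \) with a
left-invariant Kähler structure, whose Kähler form is
\( \omega_S = d\kappa \) with \( \kappa \) left-invariant.
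Choose left-invariant \( \bR^n \)-valued one-forms \( a \), \( b \) with
\( g_S = a^Ta + b^Tb \) and \( \omega_S = a^T\wedge b \).
We omit pull-backs along projections from the notation.

The cone is \( C = \bR_{>0}\times S^1\times S \), with coordinates
\( t>0 \) and \( \tau\in\bR/2\pi\bZ \) on the first two factors.
Putting \( \varphi = d\tau + 2\kappa \) and \( \psi = dt/t \), its
pseudo-Kähler structure is
\begin{equation}
  \label{eq:cone}
  g_C = t^2(g_S - \varphi^2 - \psi^2),\qquad
  \omega_C = t^2(a^T\wedge b - \varphi\wedge\psi)
  = d\bigl(\tfrac12t^2\varphi\bigr).
\end{equation}
The frame dual to \( (a,b,\varphi,\psi) \) has the form
\( (E_i,JE_i,X,JX) \), where \( J \) is the complex structure,
\( X = \partial_\tau \) and \( JX = t\partial_t \).
It is orthonormal for the Riemannian metric
\begin{equation*}
  h = g_S + \varphi^2 + \psi^2.
\end{equation*}
A \emph{projective special Kähler} structure on \( S \) is a flat
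torsion-free connection \( \nabla \) on~\( C \) with
\begin{equation*}
  \nabla\omega_C = 0,\qquad (\nabla_UJ)W = (\nabla_WJ)U,\qquad
  \nabla X = -J,
\end{equation*}
for all vector fields \( U \), \( W \); cf.~\cite{Freed}.

\begin{lemma}
  \label{lem:cone}
  The holonomy of \( \nabla \) is trivial, parallel transport along
  \( X \) preserves~\( h \), and \( \nabla(JX) = \id \).
\end{lemma}

\begin{proof}
  Each member \( U \) of our frame commutes with \( X \), so
  \( \nabla_XU = \nabla_UX = -JU \).
  Parallel transport along \( X \) for time \( \tau \) is therefore
  \( e^{\tau J} \) in this frame.
  It preserves \( h \) and \( J \), and is the identity when
  \( \tau = 2\pi \).
  As \( \nabla \) is flat and an orbit of \( X \) generates
  \( \pi_1(C) \), the holonomy is trivial.
  Finally, \( \nabla_XJ = 0 \) gives
  \( \nabla_U(JX) = (\nabla_XJ)U + J\nabla_UX = U \) for any~\( U \).
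\end{proof}

\begin{definition}[{\cite[Definition~6.1]{MS-groups}}]
  \label{def:hom}
  The structure is \emph{homogeneous} if, in the above frame,
  \begin{equation}
    \label{eq:eta}
    \nabla - \nabla^{\LC} =
    \begin{pmatrix}
      \eta_1 & \eta_2 & 0\\
      \eta_2 & -\eta_1 & 0\\
      0 & 0 & 0_2
    \end{pmatrix},
    \qquad \eta_1 + i\eta_2 = e^{2i\tau}(p+iq),
  \end{equation}
  where \( \nabla^{\LC} \) is the Levi-Civita connection of \( g_C \)
  and \( p \), \( q \) are real \( n\times n \) matrices of
  left-invariant one-forms on~\( S \).
\end{definition}

The block shape in~\eqref{eq:eta} is no restriction.
Indeed, \( \nabla g_C = \omega_C(\,\cdot\,,(\nabla J)\,\cdot\,) \) is
totally symmetric, so Koszul's formula gives
\( \nabla_U - \nabla^{\LC}_U = \frac12J\nabla_UJ \).
This endomorphism is \( g_C \)-symmetric, anticommutes with \( J \) and
annihilates~\( X \).

From now on the structure is homogeneous.
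Let \( f = (r,m) \) in the group \( D = \bR_{>0}\times S \) act on \( C \)
by
\begin{equation*}
  f(t,\tau,m') = (rt,\tau,mm').
\end{equation*}
This fixes \( \tau \) and the coframe \( (a,b,\varphi,\psi) \), and
multiplies \( g_C \) and \( \omega_C \) by~\( r^2 \).
It thus preserves both \( \nabla^{\LC} \) and the tensor~\eqref{eq:eta}.
Hence \emph{\( D \) preserves \( \nabla \), \( h \), \( \varphi \)
and~\( X \)}.
We make no other use of Definition~\ref{def:hom}.

\section{Twists and the Heisenberg group}
\label{sec:twist}

Let us recall the construction of the c-map from~\cite[\S8]{MS-groups}.
On \( H = T^*C \), let \( \delta \) be the \( T^*C \)-valued one-form
that projects to the fibres along the horizontal spaces of~\( \nabla \).
Define one-forms on \( H \) by
\begin{equation*}
  (A_i,B_i,\Phi,\Psi)
  = t^{-2}\bigl(\delta(E_i),\delta(JE_i),\delta(X),\delta(JX)\bigr),
\end{equation*}
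so that the hatted coframe of~\cite{MS-groups} is \( t \) times
\( (a,b,\varphi,\psi,A,B,\Phi,\Psi) \).
The metric to be twisted and the twisting two-form are
\begin{align*}
  g_N &= 2\bigl(h + A^TA + B^TB + \Phi^2 + \Psi^2\bigr),\\
  F &= -\omega_C - t^2\bigl(A^T\wedge B - \Phi\wedge\Psi\bigr).
\end{align*}
Take a principal bundle \( P\to H \) with one-dimensional fibre,
generator \( Y \) and connection form \( \theta \) satisfying
\( d\theta = F \).
Lift \( X \) horizontally to \( H \) and then to \( P \), and subtract
\( \frac12t^2Y \) to get a vector field~\( X' \).
The \emph{twist} is the orbit space \( Q = P/X' \).
The distribution \( \ker\theta \) projects isomorphically to both
\( TH \) and \( TQ \), and the metric \( g_Q \) is defined by requiring
it to agree with \( g_N \) on \( \ker\theta \).
Thus \emph{any diffeomorphism of \( P \) that preserves \( X' \),
\( \ker\theta \) and the pull-back of \( g_N \) induces an isometry
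of~\( Q \)}.

We take the fibre of \( P \) to be \( \bR \), and discuss circle fibres
in Remark~\ref{rem:circle}.
By Lemma~\ref{lem:cone}, the space \( V \) of \( \nabla \)-parallel vector
fields has dimension \( 2n+2 \).
On it, \( \omega_C \) defines a constant symplectic form~\( \omega_V \).
Identify \( C\times V \) with \( H \) via
\( (c,v)\mapsto v_c\hook\omega_C \).
The horizontal spaces are then tangent to \( C \), and
\( \delta = dv\hook\omega_C \).
From~\eqref{eq:cone} we read off
\begin{equation}
  \label{eq:fibre}
  (A,B,\Phi,\Psi) = \bigl(-b(dv),\,a(dv),\,\psi(dv),\,-\varphi(dv)\bigr),
\end{equation}
where \( dv \) is evaluated at the base point \( c\in C \).
Therefore
\begin{equation}
  \label{eq:data}
  g_N = 2\bigl(h + h(dv,dv)\bigr),\qquad F = -\omega_C - \omega_V.
\end{equation}
In particular \( g_N \) is \( X \)-invariant, by Lemma~\ref{lem:cone}, as
the definition of \( g_Q \) requires.

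Let \( \Heis = V\times\bR \) be the Heisenberg group, with product
\begin{equation*}
  (v,s)(v',s') = \bigl(v+v',\,s+s'+\tfrac12\omega_V(v,v')\bigr).
\end{equation*}
The form \( \sigma = ds - \frac12\omega_V(v,dv) \) is left-invariant and
has \( d\sigma = -\omega_V \).
By \eqref{eq:cone} and~\eqref{eq:data} we may take
\begin{equation}
  \label{eq:P}
  P = C\times\Heis,\qquad \theta = \sigma - \tfrac12t^2\varphi,\qquad
  Y = \partial_s.
\end{equation}
As \( \theta(X) = -\frac12t^2 \), the field \( X' \) is just \( X \)
acting on the first factor.
Hence \( Q = (C/X)\times\Heis = D\times\Heis \).

The symmetries are now visible.
Left translations of \( \Heis \) preserve \( X \), \( \theta \) and
\( g_N \), since they fix \( \sigma \) and~\( dv \).
An element \( f = (r,m) \) of \( D \) preserves \( \nabla \), so acts on
\( V \) by push-forward, multiplying \( \omega_V \) by~\( r^2 \).
It therefore acts on \( \Heis \) by the automorphism
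\begin{equation*}
  f(v,s) = (f_*v,\,r^2s).
\end{equation*}
The diagonal action of \( f \) on \( C\times\Heis \) preserves \( X \).
It preserves \( g_N \) by~\eqref{eq:data}, because \( f \) is an isometry
of~\( h \).
It multiplies both \( \sigma \) and \( t^2\varphi \) by \( r^2 \), so
\( f^*\theta = r^2\theta \) and \( \ker\theta \) is preserved.

Thus \( G = \Heis\rtimes D \) acts isometrically on \( Q \).
An element \( (x,f) \) sends the point with components
\( x'\in\Heis \), \( f'\in D \) to the point with components
\( x\,f(x') \), \( ff' \).
This is left multiplication in~\( G \), which gives:

\begin{proposition}
  \label{prop:group}
  The twist \( (Q,g_Q) \) is the simply-connected Lie group
  \( G = \Heis\rtimes(\bR_{>0}\times S) \), of dimension \( 4n+4 \), with
  a left-invariant metric.  \qed
\end{proposition}

\begin{remark}
  \label{rem:circle}
  Over the universal cover of \( H \), the curvature \( F \) determines
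  the connection up to isomorphism.
  So for any other choice of \( (P,\theta) \) whose twist is a manifold,
  that twist has universal cover~\( G \).
  The construction in~\cite{MS-groups} is phrased with a circle bundle,
  and the homogeneity statement there must be understood on this cover.
  Indeed, if the fibre is \( \bR/\ell\bZ \), then \( s\mapsto s+\ell \)
  is a deck transformation of \( G \), while \( \partial_s \) has length
  \( 2\sqrt2/t^2 \) by~\eqref{eq:nu} below.
  The quotient then has arbitrarily short non-contractible loops, and is
  only locally homogeneous.
\end{remark}

\section{The quaternionic Kähler metric}
\label{sec:qK}

We use the following general criterion~\cite[Theorem~2.2]{Swann}.
An almost quaternion-Hermitian manifold of dimension at least eight, with
local Kähler forms \( \omega_1,\omega_2,\omega_3 \), is quaternionic
Kähler if \( \sum_i\omega_i\wedge\omega_i \) is closed and the
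\( \omega_i \) generate a differential ideal.

Realise \( Q \) as the \( G \)-invariant hypersurface \( \tau = 0 \)
in~\( P \).
The projection to \( \ker\theta \) along \( X \) is
\( W\mapsto W + 2t^{-2}\theta(W)X \).
It leaves \( a,b,\psi,A,B,\Phi,\Psi \) unchanged, since they vanish on
\( X \), and replaces \( \varphi \) by
\begin{equation}
  \label{eq:nu}
  \nu = \varphi + 2t^{-2}\theta = 2t^{-2}\sigma.
\end{equation}
Hence \( (a,b,A,B,\nu,\psi,\Phi,\Psi) \) is an orthonormal coframe
for~\( \frac12g_Q \).
It is left-invariant by \eqref{eq:fibre} and~\eqref{eq:nu}.
The forms
\begin{align*}
  \omega_1 &= a^T\wedge b - A^T\wedge B + \nu\wedge\psi - \Phi\wedge\Psi,\\
  \omega_2 &= A^T\wedge a + B^T\wedge b - \Phi\wedge\nu - \Psi\wedge\psi,\\
  \omega_3 &= A^T\wedge b - B^T\wedge a - \Phi\wedge\psi + \Psi\wedge\nu
\end{align*}
are the standard quaternionic triple for the quadruples
\( (a_i,b_i,A_i,B_i) \) and \( (\nu,\psi,-\Phi,-\Psi) \).
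They define a left-invariant almost quaternion-Hermitian structure.

In a parallel frame the components of \( \delta \) are closed, so
\( d(\delta(U)) = -\delta\wedge\nabla U \) for any vector field \( U \)
on~\( C \).
Applying this to \( \nabla(JX) = \id \) and \( \nabla X = -J \), and
using \( d\sigma = -\omega_V \), we get
\begin{align*}
  d(t^2\Psi) &= -t^2\bigl(A^T\wedge a + B^T\wedge b
               + \Phi\wedge\varphi + \Psi\wedge\psi\bigr),\\
  d(t^2\Phi) &= -t^2\bigl(A^T\wedge b - B^T\wedge a
               + \Phi\wedge\psi - \Psi\wedge\varphi\bigr),\\
  d(t^2\nu) &= -2t^2\bigl(A^T\wedge B - \Phi\wedge\Psi\bigr).
\end{align*}
As \( dt = t\psi \) and \( d\varphi = 2a^T\wedge b \), these say
\begin{gather*}
  d\Psi = -\omega_2 - \Phi\wedge(\varphi+\nu),\qquad
  d\Phi = -\omega_3 + \Psi\wedge(\varphi+\nu),\\
  d(\varphi+\nu) = 2\omega_1 + 4\Phi\wedge\Psi.
\end{gather*}
Put \( (\alpha_1,\alpha_2,\alpha_3) = (\varphi+\nu,-2\Psi,-2\Phi) \).
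Up to conventions, this is the \( \mathrm{Sp}(1) \)-connection found in
special coordinates by Ferrara and Sabharwal~\cite{FS}; see
also~\cite{Hitchin,ACDM}.
The three equations become
\begin{equation*}
  2\omega_i = d\alpha_i + \alpha_j\wedge\alpha_k,
\end{equation*}
for \( (i,j,k) \) a cyclic permutation of \( (1,2,3) \).
Differentiating gives
\begin{equation*}
  d\omega_i = \alpha_k\wedge\omega_j - \alpha_j\wedge\omega_k.
\end{equation*}
So the \( \omega_i \) generate a differential ideal, and the terms of
\( \sum_i\omega_i\wedge d\omega_i \) cancel in pairs.
The criterion now applies for every \( n\geqslant1 \).
In the trivial case \( n = 0 \), the equations above are the structure
equations of the complex hyperbolic plane, which is self-dual and
Einstein.
Together with Proposition~\ref{prop:group}, this proves the theorem of
Macia and Swann.

\begin{theorem}
  Let \( S \) be a simply-connected Lie group of dimension \( 2n \) with
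  a homogeneous projective special Kähler structure, and let \( C \) be
  its cone.
  Then the twist of \( T^*C \) is a homogeneous quaternionic Kähler
  manifold of dimension \( 4n+4 \).
  More precisely, it is the Lie group
  \( \Heis\rtimes(\bR_{>0}\times S) \) with a left-invariant
  quaternionic Kähler structure.  \qed
\end{theorem}

The group is solvable whenever \( S \) is.
In particular this holds for the examples on complex hyperbolic spaces
and their products in~\cite{MS-groups}, where the corresponding symmetric
spaces are listed.

\end{document}
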